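\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Uniqueness for nonlinear diffusion and Stefan problems
with a conductivity of finite quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and $L^1$ contraction for weak solutions of
$e_t-\dv(A(x,\theta)\nabla\theta)=f$, $\theta=\gamma(x,e)$. The uniformly
elliptic matrix $A$ is only measurable in $x$ and has, uniformly in $x$,
locally finite quadratic variation in $\theta$. Jumps and Cantor parts are
thus allowed, whereas the known uniqueness theory for measurable
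coefficients requires essentially $1/2$-H\"older continuity in $\theta$.
The result covers Stefan problems in heterogeneous media, where no Kirchhoff
transformation is available. It also holds for the stationary equation with
a zero order term and for fluxes of $p$-Laplace type, $p\ge2$. The main step
is a Kato inequality proved in the plane of the values of two solutions. An
example shows that quadratic variation cannot be replaced by $q$-variation
for any $q>2$.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35A02, 35K59, 35K65,
35R05, 80A22.
\end{abstract}

\section{Introduction}

This paper deals with heat conduction in a body whose conductivity depends
both on the position and on the temperature. Assuming no regularity in the
position, we ask how rough the dependence on the temperature may be if the
weak solution is to remain unique.

The question arises in the Stefan problem, written for the enthalpy $e$ and
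the temperature $\theta$ (see \eqref{P1} below and \cite{Vis}), because the
conductivity jumps at each change of phase. In a homogeneous isotropic body
the jump is removed by the Kirchhoff transformation, and uniqueness is
classical \cite{Kam,Fri}. The transformation is lost as soon as the ratio of
the conductivities of two phases varies from point to point, as in frozen
soils \cite{VP}. Existence in piecewise homogeneous media was obtained in
\cite{Rou}. For the elliptic equation with a conductivity that jumps across
a level set of the solution, existence and regularity were studied in
\cite{KLS}.

Uniqueness without the Kirchhoff transformation has been approached in two
ways. The first consists in testing the difference of two equations by an
approximate sign of the difference of the solutions; see
\cite{Art,CC,CM,Otto,CW} and, more recently, \cite{BlP,BoP}. This method
tolerates measurable dependence on $x$. However, for a flux
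$A(x,\theta)\nabla\theta$ it requires a modulus of continuity $\omega$ in
$\theta$ with $\int_0\omega(s)^{-2}ds=\infty$, that is, H\"older continuity
of order $1/2$ up to logarithms. The second way is the theory of entropy and
kinetic solutions \cite{Car,CP,CK}. It admits rough dependence on $\theta$,
but the coefficients must be regular in $x$. Neither applies to a
conductivity which is discontinuous in both variables.

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain with boundary $\Gamma$
and outer normal $\nu$, and let $\Gamma_D\subset\Gamma$ be closed, possibly
empty. Set $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. We study
the system
\begin{align}
&e_t-\dv a(x,\theta,\nabla\theta)=f,\qquad \theta=\gamma(x,e),
&&\text{in }Q,\label{P1}\\
&a(x,\theta,\nabla\theta)\cdot\nu+\alpha(x)\theta=h,
&&\text{on }(0,T)\times(\Gamma\setminus\Gamma_D),\label{P2}\\
&\theta=0,&&\text{on }(0,T)\times\Gamma_D,\label{P3}\\
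&e|_{t=0}=e_0,&&\text{in }\Omega,\label{P4}
\end{align}
where $0\le\alpha\in L^\infty(\Gamma)$. The following assumptions, in which
$p\ge2$ and $\lambda,\Lambda>0$, are in force in Sections 2--4.

The function $\gamma$ is measurable in $x$, continuous and nondecreasing in
its second variable, and
\begin{equation}\label{G1}
\gamma(x,0)=0,\qquad
\lambda|y|-\Lambda\le|\gamma(x,y)|\le\Lambda(1+|y|).
\end{equation}
Hence $\beta(x,r):=\{y:\gamma(x,y)=r\}$ is a nonempty compact interval,
whose length is the latent heat at the temperature $r$. We suppose that
there is a countable set $Z\subset\R$ such that
\begin{equation}\label{G2}
\beta(x,r)\text{ is a single point for all }x\in\Omega,\ r\notin Z.
\end{equation}
The choice $\gamma(x,y)=y$ gives the usual quasilinear heat equation.

The flux $a:\Omega\times\R\times\R^N\to\R^N$ is a Borel function, continuous
in its last variable, with
\begin{gather}
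|a(x,r,\xi)|\le\Lambda|\xi|^{p-1},\label{A1}\\
(a(x,r,\xi)-a(x,r,\eta))\cdot(\xi-\eta)\ge
\lambda(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\label{A2}
\end{gather}
As for the dependence on the temperature, we only require that
\begin{equation}\label{A3}
|a(x,r,\xi)-a(x,s,\xi)|\le|g(r)-g(s)|^{1/2}|\xi|^{p-1}
\end{equation}
for some nondecreasing $g:\R\to\R$, which need be neither continuous nor
bounded.

For $a=A(x,r)\xi$ and $p=2$, condition \eqref{A3} says that $A$ has locally
finite quadratic variation, that is,
\begin{equation}\label{var}
\operatorname{Var}(b,c):=\sup_{b\le r_0<\dots<r_n\le c}\
\sum_{i=1}^n\sup_{x\in\Omega}|A(x,r_i)-A(x,r_{i-1})|^2<\infty
\end{equation}
for all $b<c$. Indeed, one may then take $g(r)=2\operatorname{Var}(0,r)$
for $r\ge0$ and $g(r)=-2\operatorname{Var}(r,0)$ for $r<0$. A linear $g$
corresponds to the H\"older condition above. A step function $g$ allows an
arbitrary bounded measurable elliptic matrix in each phase.

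We prove that \eqref{P1}--\eqref{P4} is well posed under these assumptions,
and that the exponent $2$ in \eqref{var} is the largest possible when
$N\ge2$. To our knowledge, uniqueness for measurable coefficients was open
when $g$ has a singular part. Some of the papers quoted above admit
convective terms, distributional sources, nonzero Dirichlet data or a
logarithmic loss in the H\"older condition; we do not treat these.

Condition \eqref{var} has a counterpart in probability. Nakao \cite{Nak}
proved pathwise uniqueness for nondegenerate one-dimensional stochastic
equations with a diffusion coefficient of bounded variation. Le Gall
\cite{LG} extended this to finite quadratic variation, and Barlow's examples
\cite{Bar} show that the exponent is optimal. We borrow from \cite{LG} the
idea of estimating the occupation densities of all convex combinations of
two solutions.

The paper is arranged in the following way. Section 2 contains the central
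result, a Kato inequality under condition \eqref{A3} (Theorem 2.3). The
jumps of $g$ are handled in Proposition 2.1, by giving the two equations
different test functions. The continuous part of $g$ is handled in
Proposition 2.2, by an average over dyadic scales. In Section 3 we compare
an arbitrary weak solution with the stationary states (Proposition 3.3).
This leads in Section 4 to the well-posedness of the stationary problem
(Theorem 4.2) and of \eqref{P1}--\eqref{P4} (Theorem 4.4). The example for
exponents larger than $2$ is given in Section 5, Theorem 5.2.

\section{A Kato inequality}

We write $y^\pm=\max\{\pm y,0\}$, and $C$ denotes constants that may vary
from one formula to the next. The space $C^1_b$ consists of the bounded
$C^1$ functions with bounded gradient, and the points of $\R^2$ are denoted
by $(r,s)$. We often use that $\nabla u=0$ a.e.\ on each level set of a
Sobolev function $u$; by \eqref{A1}, $a(x,u,\nabla u)$ vanishes there too.
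Let $H(y)=3y^2-2y^3$ on $[0,1]$, extended by $0$ to the left and by $1$ to
the right, and let $H_\eps(y)=H(y/\eps)$.

In this section $u,v\in L^p(0,T;W^{1,p}(\Omega))$ and
$dm=\zeta\,dx\,dt$, where $0\le\zeta\in L^\infty(Q)$. We set
\begin{gather*}
w=u-v,\qquad X=a(x,u,\nabla u),\qquad Y=a(x,v,\nabla v),\\
D=(X-Y)\cdot\nabla w,\qquad M=\min\{|\nabla u|,|\nabla v|\}^p.
\end{gather*}
All that we need from the equations is the following hypothesis: there are
finite signed Borel measures $\mu_1,\mu_2$ on $\R^2$ such that
\begin{equation}\label{hyp}
\int X\cdot\nabla[\Phi(u,v)]\,dm=\int\Phi\,d\mu_1,\qquad
\int Y\cdot\nabla[\Phi(u,v)]\,dm=\int\Phi\,d\mu_2
\end{equation}
for all $\Phi\in C^1_b(\R^2)$. Taking $\Phi=1$, we see that
$\mu_1(\R^2)=\mu_2(\R^2)=0$.

We begin with two elementary estimates. Where $|\nabla v|\le|\nabla u|$, we
insert $a(x,u,\nabla v)$ and get from \eqref{A2}--\eqref{A3}
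\[
D\ge\lambda|\nabla v|^{p-2}|\nabla w|^2
-|g(u)-g(v)|^{1/2}|\nabla v|^{p-1}|\nabla w|.
\]
The other case is symmetric, so Young's inequality gives
\begin{equation}\label{Dminus}
D^-\le\frac1{4\lambda}|g(u)-g(v)|\,M.
\end{equation}
Next, take in \eqref{hyp} a nondecreasing $\Phi=\Phi(r)$ with $\Phi'=1$ on
$[c-\eps,c+\eps]$ and $|\Phi|\le2\eps$. Since
$X\cdot\nabla u\ge\lambda|\nabla u|^p$, we obtain
$\int_{\{|u-c|\le\eps\}}|\nabla u|^p\,dm\le C\eps$, uniformly in $c$. Let
$[u,v]$ be the closed interval with endpoints $u$ and $v$, in either order.
By Fubini's theorem, every finite positive measure $\omega$ on $\R$
satisfies
\begin{equation}\label{Theta}
\Theta_\omega(\eps):=\frac1\eps\int_{\{|w|\le\eps\}}\omega([u,v])\,M\,dm
\le C\,\omega(\R),
\end{equation}
with $C$ independent of $\eps$ and $\omega$.

Thus the error term of the classical method is locally bounded, but it need
not be small. The first proposition allows us to discard the points at which
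$u$ and $v$ lie on opposite sides of a given level.

\head{Proposition 2.1.}\emph{Assume \eqref{hyp}. There is a function
$K:\R\to\R$ such that
\begin{equation}\label{K1}
\limsup_{\eps\to0}\int_{\{u,v\in(b,c)\}}H_\eps'(w)\,D\,dm\le K(c)-K(b)
\quad\text{for all }b<c,
\end{equation}
and
\begin{equation}\label{K2}
\lim_{R\to\infty}\big(K(R)-K(-R)\big)=(\mu_1-\mu_2)(\{r>s\}).
\end{equation}}

\head{Proof.}For $c\in\R$ and $\varphi\in C_b^1(\R)$, take
$\Phi=H_\delta(r-c)\varphi(s)$ in the first identity of \eqref{hyp}. By
dominated convergence the following limit exists:
\begin{align*}
L_c(\varphi)&:=\lim_{\delta\to0}\int H_\delta'(u-c)\,\varphi(v)\,
X\cdot\nabla u\,dm\\
&\phantom{:}=\int_{\{r>c\}}\varphi(s)\,d\mu_1
-\int_{\{u>c\}}\varphi'(v)\,X\cdot\nabla v\,dm.
\end{align*}
The functional $L_c$ is linear and positive, and $L_c(1)=\mu_1(\{r>c\})$.
The functions $H_\eps(c-\cdot)$ increase as $\eps$ decreases, so we may
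define
\[
U(c)=\lim_{\eps\to0}L_c(H_\eps(c-\cdot)),\qquad
0\le U(c)\le\mu_1(\{r>c\}).
\]
This is the flux of $u$ through the part of $\{u=c\}$ where $v<c$. Since
$\mu_1(\R^2)=0$, we have $U(c)\to0$ as $c\to\pm\infty$. Therefore
\[
K_1(c):=\mu_1(\{s<r\le c\})+U(c)
\]
tends to $0$ at $-\infty$ and to $\mu_1(\{r>s\})$ at $+\infty$.

Fix $b<c$ and $\eps<c-b$, and use in the same identity
\[
\Phi=\big(H_\delta(r-b)-H_\delta(r-c)\big)\Psi_\eps(r,s),\qquad
\Psi_\eps(r,s)=H_\eps(r-\max\{s,b\}).
\]
This is justified by replacing $\max\{s,b\}$ with
$b+\int_{-\infty}^sH_\eta(y-b)\,dy$ and letting $\eta\to0$. We have
$\Psi_\eps(b,s)=0$ and $\Psi_\eps(c,s)=H_\eps(c-s)$. On the supports of
$H_\delta'(u-b)$ and $H'_\delta(u-c)$, the function $\Psi_\eps(u,v)$ differs
by $O(\delta/\eps)$ from $\Psi_\eps(b,v)$ and $\Psi_\eps(c,v)$,
respectively. Letting $\delta\to0$, and recalling that $X=0$ a.e.\ on
$\{u=c\}$, we find
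\begin{multline}\label{strip}
\int_{\{u,v\in(b,c)\}}H_\eps'(w)\,X\cdot\nabla w\,dm
+\int_{\{v\le b\}}H_\eps'(u-b)\,X\cdot\nabla u\,dm\\
=\int_{\{b<r\le c\}}\Psi_\eps\,d\mu_1+L_c(H_\eps(c-\cdot)).
\end{multline}
For each $\eta>0$, the second integral on the left is at least
\[
\int H_\eps'(u-b)\,H_\eta(b-v)\,X\cdot\nabla u\,dm,
\]
which tends to $L_b(H_\eta(b-\cdot))$ as $\eps\to0$. Its lower limit is
therefore at least $U(b)$. The right-hand side of \eqref{strip} tends to
$\mu_1(\{b<r\le c,\ s<r\})+U(c)$. Hence
\begin{equation}\label{half}
\limsup_{\eps\to0}\int_{\{u,v\in(b,c)\}}H_\eps'(w)\,X\cdot\nabla w\,dm
\le K_1(c)-K_1(b).
\end{equation}

Now repeat the argument with $(-v,-u,-Y)$ in place of $(u,v,X)$. The
difference $w$ is unchanged, and $\mu_1$ is replaced by the image of
$-\mu_2$ under $(r,s)\mapsto(-s,-r)$. We obtain a function $K_2$, tending to
$0$ at $-\infty$ and to $-\mu_2(\{r>s\})$ at $+\infty$, such that
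\[
\limsup_{\eps\to0}\int_{\{u,v\in(b,c)\}}H_\eps'(w)\,(-Y)\cdot\nabla w\,dm
\le K_2(-b)-K_2(-c).
\]
Adding this to \eqref{half}, we conclude with $K(c)=K_1(c)-K_2(-c)$.\fin

The second proposition shows that, in the absence of atoms, the quantity
\eqref{Theta} is small along a sequence of scales.

\head{Proposition 2.2.}\emph{Assume \eqref{hyp}, and let $\omega$ be a
finite positive measure on $\R$ with compact support and no atoms. Then
$\liminf_{\eps\to0}\Theta_\omega(\eps)=0$.}

\head{Proof.}Let $J$ be a bounded open interval containing all points at
distance at most $2$ from the support of $\omega$.

\head{Estimate of the dissipation.}We claim that
\begin{equation}\label{Dplus}
\int_{\{u,v\in J,\ |w|\le\eps\}}D^+\,dm\le C\eps\qquad\text{for all }\eps>0.
\end{equation}
Let $dg$ be the Lebesgue--Stieltjes measure of $g$, so that
$|g(u)-g(v)|\le dg([u,v])$. By \eqref{Dminus}, and by \eqref{Theta} for the
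restriction of $dg$ to $J$, the integrals
$\int_{\{u,v\in J\}}H_\eps'(w)D^-dm$ are bounded in $\eps$. The same is then
true with $D^+$ in place of $D^-$: for small $\eps$ by \eqref{K1}, and for
the other $\eps$ because $D$ is integrable. As $H'\ge1$ on $[1/4,3/4]$,
\[
\int_{\{u,v\in J,\ \eps/4\le w\le3\eps/4\}}D^+\,dm\le C\eps.
\]
Summing over the scales $2\eps,\eps,\eps/2,\dots$ gives the part of
\eqref{Dplus} where $w>0$. The part where $w<0$ follows by exchanging $u$
and $v$, and $D=0$ a.e.\ on $\{w=0\}$.

\head{Interpolation between $u$ and $v$.}Let $\delta=2^{-n}$, $n\ge1$, and
\[
G_\delta(z)=\frac1{2\delta}\int_{-\infty}^z\omega((y-\delta,y+\delta))\,dy.
\]
Then $G_\delta\in C_b^1(\R)$ is nondecreasing and
$0\le G_\delta\le\omega(\R)$. In the two identities \eqref{hyp} we use,
respectively,
\[
\int_0^1\rho\,G_\delta(\rho r+(1-\rho)s)\,d\rho
\quad\text{and}\quad
\int_0^1(1-\rho)\,G_\delta(\rho r+(1-\rho)s)\,d\rho.
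\]
With $z_\rho=\rho u+(1-\rho)v$, their sum yields
\[
\int\!\!\int_0^1G_\delta'(z_\rho)\,
(\rho X+(1-\rho)Y)\cdot\nabla z_\rho\,d\rho\,dm\le C,
\]
where $C$ does not depend on $\delta$. Moreover,
\begin{align*}
(\rho X+(1-\rho)Y)\cdot\nabla z_\rho
&=\rho X\cdot\nabla u+(1-\rho)Y\cdot\nabla v-\rho(1-\rho)D\\
&\ge\lambda M-D^+.
\end{align*}
Setting $q_\delta=\int_0^1G_\delta'(z_\rho)\,d\rho$, we arrive at
\begin{equation}\label{interp}
\lambda\int q_\delta M\,dm\le C+\int q_\delta D^+\,dm.
\end{equation}

\head{Average over the scales.}Let $\ell=\max\{|w|,\delta\}$, and let
$\varpi(y)$ be the supremum of the $\omega$-measures of the intervals of
length $y$. Since $\omega$ has no atoms, $\varpi(y)\to0$ as $y\to0$. We have
\[
q_\delta=\frac1{2\delta}\int_\R
\big|\{\rho\in[0,1]:|z_\rho-c|<\delta\}\big|\,d\omega(c).
\]
The integrand is at least $\delta/\ell$ for $c\in[u,v]$. It never exceeds
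$2\delta/\ell$, and it vanishes if $\dist(c,[u,v])\ge\delta$. Consequently,
\begin{equation}\label{q}
\frac{\omega([u,v])}{2\ell}\le q_\delta\le\frac{\varpi(3\ell)}{\ell}.
\end{equation}
Where $|w|>1$ we have $q_\delta\le\omega(\R)$. Where $|w|\le1$ and
$q_\delta\ne0$, both $u$ and $v$ belong to $J$. We split the latter set into
$\{|w|\le2^{-n}\}$ and $\{2^{-k-1}<|w|\le2^{-k}\}$, $0\le k<n$. By
\eqref{Dplus} and \eqref{q},
\[
\int q_\delta D^+\,dm\le C+C\sum_{k=0}^n\varpi(3\cdot2^{-k})=o(n).
\]
On the other hand, $\sum_{k=0}^n2^k\one_{\{|w|\le2^{-k}\}}\le2/\ell$. Thus
\eqref{q} and \eqref{interp} give
\[
\sum_{k=0}^n\Theta_\omega(2^{-k})\le4\int q_\delta M\,dm=o(n),
\]
and the assertion follows.\fin

\head{Theorem 2.3.}\emph{Assume \eqref{A1}--\eqref{A3} and \eqref{hyp}. Then
\begin{equation}\label{kato}
(\mu_1-\mu_2)(\{r>s\})\ge0\qquad\text{and}\qquad
(\mu_1-\mu_2)(\{r\ge s\})\ge0.
\end{equation}}

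\head{Proof.}Fix $R,\eta>0$. Choose $-R=c_0<\dots<c_n=R$ in such a way that
the atoms of $dg$ in $(-R,R)\setminus\{c_1,\dots,c_{n-1}\}$ form a measure
$\omega'$ of mass less than $\eta$. Let $\omega$ be the nonatomic part of
$dg$ on $(-R,R)$. If $u$ and $v$ lie in the same interval $(c_{i-1},c_i)$,
then $|g(u)-g(v)|\le(\omega+\omega')([u,v])$. We sum \eqref{K1} over these
intervals and use \eqref{Dminus}, \eqref{Theta} and Proposition 2.2:
\begin{align*}
K(R)-K(-R)&\ge\limsup_{\eps\to0}\sum_{i=1}^n
\int_{\{u,v\in(c_{i-1},c_i)\}}H_\eps'(w)\,D\,dm\\
&\ge-C\liminf_{\eps\to0}\big(\Theta_\omega(\eps)+\Theta_{\omega'}(\eps)\big)
\ge-C\eta.
\end{align*}
The constant does not depend on the partition. Letting $\eta\to0$ and then
$R\to\infty$, we get the first inequality from \eqref{K2}. Exchanging $u$
and $v$ gives $(\mu_1-\mu_2)(\{r<s\})\le0$. This is the second inequality,
because both measures have total mass zero.\fin

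\section{Comparison with stationary states}

Let $V=\{z\in W^{1,p}(\Omega):z=0\text{ a.e.\ on }\Gamma_D\}$, so that
$V\subset L^2(\Omega)\subset V'$. We denote the norm of $L^q(\Omega)$ by
$\|\cdot\|_q$ and that of $L^1(\Gamma)$ by $\|\cdot\|_\Gamma$. The Lebesgue
and surface measures are omitted in the integrals.

\head{Definition 3.1.}Let
\begin{equation}\label{data}
e_0\in L^2(\Omega),\qquad f\in L^2(Q),\qquad h\in L^2(\Sigma).
\end{equation}
A \emph{solution} of \eqref{P1}--\eqref{P4} is a function $e$ such that
\begin{equation}\label{class}
\begin{gathered}
e\in L^\infty(0,T;L^2(\Omega))\cap W^{1,p'}(0,T;V'),\qquad e(0)=e_0,\\
\theta:=\gamma(\cdot,e)\in L^p(0,T;V),
\end{gathered}
\end{equation}
and, for a.e.\ $t$ and all $z\in V$,
\begin{equation}\label{weak}
\langle e_t,z\rangle+\int_\Omega a(x,\theta,\nabla\theta)\cdot\nabla z
+\int_\Gamma\alpha\theta z=\int_\Omega fz+\int_\Gamma hz.
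\end{equation}
A \emph{stationary state} is a triple
$(\bar e,\bar f,\bar h)\in L^2(\Omega)\times L^2(\Omega)\times L^2(\Gamma)$
such that $\bar e$ is a time-independent solution with the sources
$\bar f,\bar h$.

\medskip
A function satisfying \eqref{class} is weakly continuous with values in
$L^2(\Omega)$. We extend it by $e(t)=e_0$ for $t<0$. We need a version of
the chain rule of Alt and Luckhaus \cite{AL}.

\head{Proposition 3.2.}\emph{Let $e$ satisfy \eqref{class}, let $v\in V$,
and let $\Phi\in C^1(\R^2)$ have bounded gradient, with $\Phi(0,0)=0$. If
$\zeta\in C^1(\overline Q)$ vanishes near $t=T$, then
\begin{equation}\label{chain}
\int_0^T\langle e_t,\zeta\,\Phi(\theta,v)\rangle
=-\int_Q\zeta_t\int_{e_0}^{e}\Phi(\gamma(x,y),v)\,dy.
\end{equation}}

\head{Proof.}By linearity we may assume that $\zeta\ge0$ and that $\Phi$ is
nondecreasing in $r$. The inner integral in \eqref{chain}, which we call
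$B(t)$, is then a convex function of $e(t)$ with derivative
$\Phi(\theta(t),v)$. Hence, for $\tau>0$,
\begin{align*}
(e(t)-e(t-\tau))\,\Phi(\theta(t),v)&\ge B(t)-B(t-\tau),\\
(e(t+\tau)-e(t))\,\Phi(\theta(t),v)&\le B(t+\tau)-B(t).
\end{align*}
Multiply by $\zeta/\tau$, integrate over $Q$, move the differences on the
right onto $\zeta$, and let $\tau\to0$. Both left-hand sides tend to the
left-hand side of \eqref{chain}. Since $B=0$ for $t\le0$, the first
inequality gives ``$\ge$'' in \eqref{chain}. In the second there remains the
term $-\tau^{-1}\int_0^\tau\!\int_\Omega\zeta B$. Its upper limit is
nonpositive, by convexity and because $e(t)\rightharpoonup e_0$ in
$L^2(\Omega)$ as $t\to0$. This gives ``$\le$''.\fin

For $y,z\in L^1(\Omega)$ we put
$\{y,z\}=\int_{\{y>0\}}z+\int_{\{y=0\}}z^+$. By convexity,
\begin{equation}\label{bracket}
\tau\{y,z\}\le\|(y+\tau z)^+\|_1-\|y^+\|_1\qquad\text{for all }\tau>0.
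\end{equation}

\head{Proposition 3.3.}\emph{Let $e$ be a solution of
\eqref{P1}--\eqref{P4} and let $(\bar e,\bar f,\bar h)$ be a stationary
state. Then, in the sense of distributions on $(-\infty,T)$,
\begin{equation}\label{intsol}
\frac d{dt}\|(e-\bar e)^+\|_1\le\one_{\{t>0\}}
\Big(\{e-\bar e,f-\bar f\}+\|(h-\bar h)^+\|_\Gamma\Big).
\end{equation}}

\head{Proof.}We use the notation of Section 2 with $u=\theta$ and
$v=\gamma(\cdot,\bar e)$. Write $\beta(x,v(x))=[\beta_-(x),\beta_+(x)]$. The
functions $\beta_\pm$ belong to $L^2(\Omega)$, and
$\beta_-\le\bar e\le\beta_+$. Let $Q_*=(-\infty,T)\times\Omega$, and extend
$X$, $Y$ and $F:=f-\bar f$ by zero for $t<0$.

\head{Application of Theorem 2.3.}Let
$0\le\zeta\in C_c^1((-\infty,T)\times\overline\Omega)$, and let
$\Phi\in C_b^1(\R^2)$ with $\Phi(0,0)=0$. We test both equations by
$\zeta\Phi(\theta,v)$. By \eqref{chain},
\begin{align*}
\int_Q\zeta X\cdot\nabla[\Phi(\theta,v)]
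&=\int_Q(f\zeta-X\cdot\nabla\zeta)\Phi(\theta,v)
+\int_\Sigma(h-\alpha\theta)\zeta\,\Phi(\theta,v)\\
&\quad+\int_Q\zeta_t\int_{e_0}^e\Phi(\gamma(x,y),v)\,dy,\\
\int_Q\zeta Y\cdot\nabla[\Phi(\theta,v)]
&=\int_Q(\bar f\zeta-Y\cdot\nabla\zeta)\Phi(\theta,v)
+\int_\Sigma(\bar h-\alpha v)\zeta\,\Phi(\theta,v).
\end{align*}
Each right-hand side is the integral of $\Phi$ against a finite signed
measure on $\R^2$. We correct these measures by multiples of the Dirac mass
at the origin so that their total masses vanish. Then \eqref{hyp} holds for
all $\Phi\in C_b^1(\R^2)$.

The correction does not affect the set $\{r>s\}$. Moreover,
$\gamma(x,y)>v$ if and only if $y>\beta_+$. Since $\alpha\ge0$, the first
inequality in \eqref{kato} yields
\begin{multline}\label{S}
S(\zeta):=\int_{Q_*}\Big((e-\beta_+)^+\zeta_t
+\one_{\{\theta>v\}}\big(F\zeta-(X-Y)\cdot\nabla\zeta\big)\Big)\\
+\int_\Sigma(h-\bar h)^+\zeta\ge0.
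\end{multline}
If $\zeta$ has compact support in $Q_*$, no correction is needed, as one
sees by testing the equations by $\zeta$. We then use the second inequality
in \eqref{kato}. Note that $\gamma(x,y)\ge v$ if and only if $y\ge\beta_-$,
and that $X=Y$ a.e.\ on $\{\theta=v\}$. With
\[
\chi=(e-\beta_-)^+-(e-\beta_+)^+,\qquad F_0=\one_{\{\theta=v\}}F,
\]
this inequality reads
\begin{equation}\label{chi}
\chi_t\le S+F_0\qquad\text{in }\mathcal D'(Q_*).
\end{equation}

\head{The set where the temperatures agree.}Let
$y_0=\bar e-\beta_-$, a function of $x$ only. We mollify \eqref{chi} in
$(t,x)$, locally in $Q_*$, and mark mollifications by the index $\delta$.
Since $S_\delta\ge0$,
\[
\partial_t(\chi_\delta-y_0)^+\le
S_\delta+\one_{\{\chi_\delta>y_0\}}(F_0)_\delta.
\]
Let $\delta\to0$. On $\{\theta=v\}$ we have $\chi-y_0=e-\bar e$, and so
\[
\partial_t(\chi-y_0)^+\le
S+\one_{\{e>\bar e\}}F_0+\one_{\{e=\bar e\}}F_0^+
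\qquad\text{in }\mathcal D'(Q_*).
\]
Test this by $\psi(t)\eta_k(x)$, where $0\le\psi\in C_c^\infty(-\infty,T)$,
$\eta_k\in C_c^\infty(\Omega)$ and $0\le\eta_k\uparrow1$. By \eqref{S} we
have $S(\psi\eta_k)\le S(\psi)$. Finally,
\[
(e-\beta_+)^++(\chi-y_0)^+=(e-\bar e)^+,
\]
the set $\{e>\bar e\}$ is the union of $\{\theta>v\}$ and
$\{\theta=v,\ e>\bar e\}$, and $\{e=\bar e\}\subset\{\theta=v\}$. Letting
$k\to\infty$, we obtain \eqref{intsol}.\fin

Our assumptions are preserved when $\gamma$ and $a$ are replaced by
$-\gamma(x,-y)$ and $-a(x,-r,-\xi)$. Hence \eqref{intsol} has an analogue
for the negative parts. Adding the two and using \eqref{bracket}, we get
for every $\tau>0$
\begin{equation}\label{intsol2}
\frac d{dt}\|e-\bar e\|_1\le\one_{\{t>0\}}\Big(
\frac{\|e-\bar e+\tau(f-\bar f)\|_1-\|e-\bar e\|_1}{\tau}
+\|h-\bar h\|_\Gamma\Big).
\end{equation}

\section{Existence and uniqueness}

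Let $j(x,\cdot)$ be the convex function with subdifferential
$\beta(x,\cdot)$ and $j(x,0)=0$. Its Legendre--Fenchel conjugate is
$j^*(x,y)=\int_0^y\gamma(x,y')\,dy'$. Both functions are nonnegative. By
\eqref{G1}, both lie between $cy^2-C$ and $C(1+y^2)$, with $c>0$.

We first check that the discontinuities of $a$ do not obstruct the passage
to the limit. We use the averages
\begin{equation}\label{an}
a_n(x,r,\xi)=n\int_0^{1/n}a(x,r+y,\xi)\,dy,
\end{equation}
which are Carath\'eodory functions and satisfy \eqref{A1}--\eqref{A2}.

\head{Proposition 4.1.}\emph{Let $O=\Omega$ or $O=Q$, and let
$0\le\psi\in L^\infty(O)$. Let $a_n$ be given by \eqref{an}, or let $a_n=a$
for all $n$. Suppose that $\theta_n\to\theta$ a.e., that
$\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^p(O)$, that
$X_n:=a_n(x,\theta_n,\nabla\theta_n)\rightharpoonup X$ in $L^{p'}(O)$, and
that
\begin{equation}\label{limsup}
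\limsup_{n\to\infty}\int_O\psi\,X_n\cdot\nabla\theta_n\le
\int_O\psi\,X\cdot\nabla\theta.
\end{equation}
Then $X=a(x,\theta,\nabla\theta)$ a.e.\ on $\{\psi>0\}$.}

\head{Proof.}Let $(r_n,\xi_n)\to(r,\xi)$. By \eqref{A3} and \eqref{A1}, we
have $a_n(x,r_n,\xi_n)\to a(x,r,\xi)$ provided that $g$ is continuous at $r$
or $\xi=0$. The discontinuities of $g$ are countable, so
$(\theta,\nabla\theta)$ satisfies one of these two conditions at almost
every point. Hence $Y_n:=a_n(x,\theta_n,\nabla\theta)$ converges to
$a(x,\theta,\nabla\theta)$ strongly in $L^{p'}(O)$. By \eqref{A2} and
\eqref{limsup},
\[
\lambda\int_O\psi\,|\nabla\theta_n-\nabla\theta|^p\le
\int_O\psi\,(X_n-Y_n)\cdot(\nabla\theta_n-\nabla\theta)\to0.
\]
Along a subsequence, $\nabla\theta_n\to\nabla\theta$ a.e.\ on $\{\psi>0\}$.
The first observation then identifies $X$ on this set.\fin

We now consider the stationary problem
\begin{equation}\label{stat}
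e-\tau\dv a(x,\theta,\nabla\theta)=F,\qquad\theta=\gamma(x,e),
\qquad\text{in }\Omega,
\end{equation}
with the boundary conditions \eqref{P2}--\eqref{P3}. By a solution we mean a
function $e$ such that $(e,(F-e)/\tau,h)$ is a stationary state.

\head{Theorem 4.2.}\emph{Assume \eqref{G1}--\eqref{A3}. For all $\tau>0$,
$F\in L^2(\Omega)$ and $h\in L^2(\Gamma)$, problem \eqref{stat} has exactly
one solution. The solutions for two sets of data satisfy
\begin{equation}\label{accr}
\|(e_1-e_2)^+\|_1\le\|(F_1-F_2)^+\|_1+\tau\|(h_1-h_2)^+\|_\Gamma.
\end{equation}}

\head{Proof.}Apply \eqref{intsol} to the time-independent solution $e_1$,
with $\bar e=e_2$, and use \eqref{bracket}. This gives \eqref{accr}, and
hence uniqueness.

For the existence, define $\mathcal A_n:V\to V'$ by
\[
\langle\mathcal A_n\theta,z\rangle=
\int_\Omega a_n(x,\theta,\nabla\theta)\cdot\nabla z
+\int_\Gamma\alpha\theta z.
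\]
This Leray--Lions operator is bounded and pseudomonotone. The functional
$\mathcal J(\theta)=\int_\Omega j(x,\theta)$ is convex and continuous on
$L^2(\Omega)$, and
\[
\tau\langle\mathcal A_n\theta,\theta\rangle+\mathcal J(\theta)
\ge c\|\theta\|_V^2-C
\]
uniformly in $n$. Under these conditions $\tau\mathcal A_n+\partial\mathcal J$
maps $V$ onto $V'$ (see \cite[Ch.~2, Thm.~8.5]{Lions}). Thus \eqref{stat},
with $a_n$ in place of $a$, has a solution $(e_n,\theta_n)$, bounded in
$L^2(\Omega)\times V$.

Along a subsequence, $e_n\rightharpoonup e$ in $L^2(\Omega)$, the fluxes
$X_n$ converge weakly to some $X$, and $\theta_n\to\theta$ weakly in $V$,
strongly in $L^2(\Omega)$ and $L^2(\Gamma)$, and a.e. By maximal
monotonicity, $e\in\beta(\cdot,\theta)$. Testing the $n$-th equation by
$\theta_n$ and the limit equation by $\theta$, we get \eqref{limsup} with
$\psi=1$. Proposition 4.1 completes the proof.\fin

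The next statement is the only place where \eqref{G2} is used.

\head{Proposition 4.3.}\emph{Let $e_0\in L^2(\Omega)$, and let $e_\tau$
solve \eqref{stat} with $F=e_0$ and $h=0$. Then $e_\tau\to e_0$ in
$L^1(\Omega)$ as $\tau\to0$.}

\head{Proof.}Let $\theta_\tau$ and $X_\tau$ be the corresponding temperature
and flux. We test by $\theta_\tau$ and use the inequality
$(e_\tau-e_0)\theta_\tau\ge j^*(x,e_\tau)-j^*(x,e_0)$. It follows that
$\|e_\tau\|_2$ and $\tau\|\nabla\theta_\tau\|_p^p$ are bounded, whence
$\tau\|X_\tau\|_{p'}\le C\tau^{1/p}$.

Let $c\in\R$, $0\le\eta\in C_c^1(\Omega)$ and
$\sigma\in C^1(\overline\Omega)$ with $0\le\sigma\le1$. Test by
\[
\eta(1-\sigma)H_\eps(\theta_\tau-c)
+\eta\sigma\big(1-H_\eps(c-\theta_\tau)\big),
\]
drop the nonnegative terms containing $H_\eps'$, and let $\eps\to0$. Since
$X_\tau=0$ a.e.\ on $\{\theta_\tau=c\}$, we get
\[
\int_\Omega\eta\,(e_\tau-e_0)
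\big(\one_{\{\theta_\tau>c\}}+\sigma\one_{\{\theta_\tau=c\}}\big)
\le-\tau\int_{\{\theta_\tau>c\}}X_\tau\cdot\nabla\eta.
\]
By approximation this holds for every measurable $\sigma$ with values in
$[0,1]$. Let $y_c(x)$ be the point of $\beta(x,c)$ nearest to $e_0(x)$, and
take $\sigma=\one_{\{e_\tau>y_c\}}$. We obtain
\[
\limsup_{\tau\to0}\int_{\{e_\tau>y_c\}}\eta\,(e_\tau-e_0)\le0.
\]
By the bound in $L^2(\Omega)$, this extends to all nonnegative
$\eta\in L^2(\Omega)$. The choice $\eta=\one_{\{e_0\le y_c\}}$ shows that
$(e_\tau-y_c)^+\to0$ in $L^1(\{e_0\le y_c\})$.

For each $\delta>0$, the countably many sets $\{e_0\le y_c\le e_0+\delta\}$,
$c\in Z\cup\mathbb Q$, cover $\Omega$. Indeed, let $r=\gamma(x,e_0(x))$. If
$r\in Z$, take $c=r$. Otherwise $y_c(x)\downarrow e_0(x)$ as $c\downarrow r$,
by \eqref{G2}. Therefore $(e_\tau-e_0)^+\to0$ in measure. The negative part
is treated symmetrically, and the bound in $L^2(\Omega)$ gives convergence
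in $L^1(\Omega)$.\fin

We shall use the Crandall--Liggett theorem in its inhomogeneous form (see
\cite{CL,Ben} and \cite[Sect.~4.1]{Barbu}). Let $\mathbb A$ be an
$m$-accretive operator in a Banach space $E$, let $y_0$ lie in the closure
of its domain, and let $\phi\in L^1(0,T;E)$. Consider the implicit Euler
scheme for $y'+\mathbb Ay\ni\phi$, $y(0)=y_0$, with step $T/n$ and with
$\phi$ replaced by its averages over the steps. Then the piecewise constant
interpolants converge, uniformly on $[0,T]$, to a function
$y\in C([0,T];E)$ with $y(0)=y_0$.

\head{Theorem 4.4.}\emph{Assume \eqref{G1}--\eqref{A3} and \eqref{data}.
Then \eqref{P1}--\eqref{P4} has exactly one solution, and it belongs to
$C([0,T];L^1(\Omega))$. The solutions for two sets of data satisfy, for all
$t\in[0,T]$,
\begin{multline}\label{contr}
\|(e_1(t)-e_2(t))^+\|_1\le\|(e_{1}(0)-e_{2}(0))^+\|_1\\
+\int_0^t\Big(\|(f_1-f_2)^+\|_1+\|(h_1-h_2)^+\|_\Gamma\Big).
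\end{multline}}

\head{Proof.}In $E=L^1(\Omega)\times L^1(\Gamma)$, normed by the sum,
consider the operator whose graph consists of the pairs
$((\bar e,0),(\bar f,\bar h))$ such that $(\bar e,\bar f,\bar h)$ is a
stationary state. By Theorem 4.2 it is accretive, and its resolvents are
defined on the dense set $L^2(\Omega)\times L^2(\Gamma)$. Its closure
$\mathbb A$ is therefore $m$-accretive. By Proposition 4.3, $(e_0,0)$ lies
in the closure of the domain.

Let $\tau=T/n$, and let $f^k,h^k$ be the averages of $f,h$ over
$((k-1)\tau,k\tau]$. Starting from $e^0=e_0$, define $e^k$ by Theorem 4.2 so
that
\begin{equation}\label{euler}
\Big(e^k,\ f^k-\frac{e^k-e^{k-1}}\tau,\ h^k\Big)
\quad\text{is a stationary state.}
\end{equation}
Let $\theta^k$ and $X^k$ be its temperature and flux. In this proof the
index $\tau$ marks piecewise constant interpolants. By the theorem just
recalled, $e_\tau$ converges uniformly to some $e\in C([0,T];L^1(\Omega))$
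with $e(0)=e_0$. Iterating \eqref{accr}, we see that these limits satisfy
\eqref{contr}. It remains to show that $e$ is a solution and that there is
no other.

\head{Proof of existence.}Put $I_k=\int_\Omega j^*(x,e^k)$. Testing
\eqref{euler} by $\theta^k$ gives
\begin{equation}\label{energy}
\frac{I_k-I_{k-1}}\tau+\int_\Omega X^k\cdot\nabla\theta^k
+\int_\Gamma\alpha|\theta^k|^2
\le\int_\Omega f^k\theta^k+\int_\Gamma h^k\theta^k.
\end{equation}
The right-hand side is at most
\[
C\big(\|f^k\|_2+\|h^k\|_{L^2(\Gamma)}\big)
\big(1+\|e^k\|_2+\|\nabla\theta^k\|_p\big).
\]
Summing and using Young's inequality, we bound $e_\tau$ in
$L^\infty(0,T;L^2(\Omega))$ and $\theta_\tau$ in $L^p(0,T;V)$. The
difference quotients of $e_\tau$ are then bounded in $L^{p'}(0,T;V')$. Along
a subsequence, $\theta_\tau\to\theta=\gamma(\cdot,e)$ a.e.\ and weakly in
$L^p(0,T;V)$, and $X_\tau\rightharpoonup X$ in $L^{p'}(Q)$. Hence $e$
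satisfies \eqref{class}, and it satisfies \eqref{weak} with $X$ in place of
$a(x,\theta,\nabla\theta)$.

Let $\psi\in C^1([0,T])$ be nonincreasing and vanish near $T$. Multiply
\eqref{energy} by $\tau\psi(k\tau)$ and sum by parts. By Fatou's lemma and
weak lower semicontinuity,
\begin{multline*}
\limsup_{\tau\to0}\int_Q\psi\,X_\tau\cdot\nabla\theta_\tau\le
\int_Q\psi'\big(j^*(x,e)-j^*(x,e_0)\big)\\
+\int_Q\psi f\theta+\int_\Sigma\psi\,(h-\alpha\theta)\theta.
\end{multline*}
By the limit equation and by \eqref{chain} with $\Phi(r,s)=r$, the
right-hand side equals $\int_Q\psi X\cdot\nabla\theta$. Since $\psi$ is
arbitrary, Proposition 4.1 yields $X=a(x,\theta,\nabla\theta)$.

\head{Proof of uniqueness.}We follow B\'enilan's argument for integral
solutions \cite{Ben}. Let $\tilde e$ be any solution. By \eqref{intsol2},
for every stationary state and a.e.\ $t$,
\[
\|\tilde e(t)-\bar e\|_1\le\|e_0-\bar e\|_1
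+\int_0^t\big(\|f-\bar f\|_1+\|h-\bar h\|_\Gamma\big).
\]
By Proposition 4.3, $\bar e$ can be taken arbitrarily close to $e_0$, so
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{t\to0}\|\tilde e(t)-e_0\|_1=0.
\end{equation}
Next, \eqref{intsol2} for the state \eqref{euler} shows that
$\varphi_k(t)=\|\tilde e(t)-e^k\|_1$ satisfies
\[
\varphi_k'+\frac{\varphi_k-\varphi_{k-1}}\tau
\le\|f-f^k\|_1+\|h-h^k\|_\Gamma\qquad\text{in }\mathcal D'(0,T).
\]
Regard $k$ as the index of the step containing a second time variable $s$,
and let $\tau\to0$. We obtain, in $\mathcal D'((0,T)^2)$,
\[
(\partial_t+\partial_s)\|\tilde e(t)-e(s)\|_1\le
\ell(t,s):=\|f(t)-f(s)\|_1+\|h(t)-h(s)\|_\Gamma.
\]
We integrate along the line $s=t+\delta$ and use \eqref{trace}. For a.e.\
$\delta\in(0,T)$ and a.e.\ $t\in(0,T-\delta)$,
\[
\|\tilde e(t)-e(t+\delta)\|_1\le\|e_0-e(\delta)\|_1
+\int_0^{T-\delta}\ell(t',t'+\delta)\,dt'.
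\]
The right-hand side tends to $0$ with $\delta$. Hence $\tilde e=e$.\fin

\section{Optimality of the exponent}

A matrix which is H\"older continuous of order $\kappa$ in $r$, uniformly in
$x$, satisfies \eqref{var} with the exponent $1/\kappa$ in place of $2$. To
show that the exponent is optimal, it thus suffices to exhibit nonuniqueness
for every $\kappa<1/2$. We construct a vector field which vanishes on a
Cantor set and nevertheless carries a flux through it. This is the
phenomenon behind Whitney's example \cite{Whi} of a function that is not
constant on a connected set of critical points.

\head{Proposition 5.1.}\emph{Let $N\ge2$ and $0<\kappa<1/2$. There exist
$W\in C_c^1(\R^N)$, $W\not\equiv0$, and $P\in C_c(\R^N;\R^N)$ such that
\begin{equation}\label{WP}
\dv P=W\ \text{ in }\mathcal D'(\R^N),\qquad
|\nabla W|+|P|\le C|W|^\kappa.
\end{equation}}

\head{Proof.}Let $B$ be the closed unit ball, with poles
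$x_\pm=(0,\dots,0,\pm1)$. There is $c_N\in(0,1)$ such that, for all small
$l>0$, the interior of $B$ contains $n\ge c_Nl^{-N}$ disjoint closed balls
$B_i=S_i(B)$, where $S_i(x)=b_i+lx$. We fix $l$ with
$l^{1-2\kappa}\le c_N/2$. For a word $I=(i_1,\dots,i_k)$ of length
$|I|=k\ge0$, let $S_I=S_{i_1}\circ\dots\circ S_{i_k}$.

\head{Two disjoint trees.}There are disjoint compact connected sets
$G_+,G_-\subset B$ such that
\[
G_\pm\cap\partial B=\{x_\pm\},\qquad
G_\pm\cap B_i=\{S_i(x_\pm)\}\quad(1\le i\le n).
\]
If all the centers lie on $\{x_N=0\}$, the segments from $x_\pm$ to the
points $S_i(x_\pm)$ will do. The general case reduces to this one by a
homeomorphism of $B$ which fixes $\partial B$ and acts on each $B_i$ as a
dilation followed by a translation. To obtain it, shrink the $B_i$ radially
to a very small common radius. Then move them one at a time, along paths
avoiding the others, by flows that are translations near the moving ball.
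Such paths exist because $N\ge2$.

Let $\hat G_\pm$ be the closure of $\bigcup_IS_I(G_\pm)$. Then
$\hat G_\pm=G_\pm\cup\bigcup_iS_i(\hat G_\pm)$ and
$x_\mp\notin\hat G_\pm$. It follows that $G_\mp\cap\hat G_\pm=\emptyset$.
Choose $\rho>0$ such that $3\rho$ is smaller than both distances
$\dist(G_\mp,\hat G_\pm)$ and than the mutual distances of the $B_i$.
Removing the longest common initial part of two words $I$ and $I'$, we see
that
\[
\dist(S_I(G_+),S_{I'}(G_-))\ge3\rho\,l^{\min\{|I|,|I'|\}}.
\]
Cover $G_\pm$ by finitely many open balls of radius $\rho$ centered on it,
and let $U_\pm$ be their union, which is connected. Every set $S_I(U_+)$ is
disjoint from every set $S_{I'}(U_-)$. For a fixed sign and a fixed length
$|I|$, the sets $S_I(U_\pm)$ are pairwise disjoint as well.

\head{The building blocks.}For functions $\varphi$ and vector fields $R$ put
\[
\mathcal L\varphi=\frac1{nl^N}\sum_i\varphi\circ S_i^{-1},\qquad
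\mathcal LR=\frac1{nl^{N-1}}\sum_iR\circ S_i^{-1}.
\]
Then $\int\mathcal L\varphi=\int\varphi$ and $\dv\mathcal LR=\mathcal L\dv R$.
Let $w_\pm$ be the sum of the bumps $((\rho^2-|x-y|^2)^+)^2$ over the
centers $y$ of the balls forming $U_\pm$, normalized to have integral $1$.
Choose $\varphi_\pm\in C_c^\infty(U_\pm)$ with integral $1$, supported so
close to $x_\pm$ that $\mathcal L\varphi_\pm\in C_c^\infty(U_\pm)$. There are
continuous vector fields $R_\pm$ and $R'_\pm$ such that
\begin{equation}\label{blocks}
\begin{gathered}
\dv R_\pm=\varphi_\pm-\mathcal L\varphi_\pm,\qquad
\dv R'_\pm=w_\pm-\varphi_\pm,\\
|\nabla w_\pm|+|R_\pm|+|R'_\pm|\le Cw_\pm^\kappa.
\end{gathered}
\end{equation}
Indeed, on a connected open set, a test function with integral zero is the
divergence of a smooth compactly supported field. This gives $R_\pm$. For
$R'_\pm$, first subtract from each bump a smooth radial function with the
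same integral, supported in the concentric ball of radius $\rho/2$. The
difference is the divergence of a radial field bounded by
$C((\rho-|x-y|)^+)^3$. What remains of $w_\pm-\varphi_\pm$ is again a test
function on $U_\pm$ with integral zero.

\head{Summation.}Let $b=nl^{N+2}<1$ and $c_k=1+b+\dots+b^k$, and define
\begin{align*}
W_\pm&=\sum_{k\ge0}b^k\mathcal L^kw_\pm
=\sum_Il^{2|I|}\,w_\pm\circ S_I^{-1},&W&=W_+-W_-,\\
P_\pm&=\sum_{k\ge0}\mathcal L^k(b^kR'_\pm+c_kR_\pm),&P&=P_+-P_-.
\end{align*}
Since $W_+W_-=0$, we have $|W|\ge l^{2|I|}w_\pm\circ S_I^{-1}$ for every
$I$. Use \eqref{blocks} and the inequality $(nl^{N-1})^{-1}\le l/c_N$. The
$k$-th terms of the series for $\nabla W_\pm$ and $P_\pm$ are then bounded
pointwise by
\[
C(l/c_N)^k\,l^{-2\kappa k}|W|^\kappa\le C2^{-k}|W|^\kappa.
\]
So the series converge uniformly, and the estimate in \eqref{WP} holds. By
\eqref{blocks}, the divergence of the $k$-th partial sum of $P$ equals the
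$k$-th partial sum of $W$ minus $c_k\mathcal L^{k+1}(\varphi_+-\varphi_-)$.
As $\varphi_+-\varphi_-$ has integral zero, the action of the last term on a
test function is $O(l^k)$. Hence $\dv P=W$.\fin

\head{Theorem 5.2.}\emph{Let $N\ge2$ and $0<\kappa<1/2$. There exist
$v\in C_c^\infty(\Omega)$ and a continuous symmetric matrix $A(x,r)$, with
eigenvalues in $[1/2,2]$ and
\[
|A(x,r)-A(x,s)|\le C|r-s|^\kappa,
\]
such that the following holds for $p=2$, $a=A(x,r)\xi$, $\gamma(x,y)=y$ and
$h=0$. Problem \eqref{P1}--\eqref{P4} with $e_0=v$ and $f=-\Delta v$ has
infinitely many solutions. Problem \eqref{stat} with $\tau=1$ and
$F=v-\Delta v$ has at least two.}

\head{Proof.}After a translation and a rescaling, we may assume that $W$ and
$P$ in \eqref{WP} are supported in $\Omega$, and that $\nabla W$ and $P$ are
uniformly as small as we wish. Take $v\in C_c^\infty(\Omega)$ with
$v(x)=x_1$ near the support of $W$. For $y,z\in\R^N$, $y\ne0$, set $d=z-y$
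and
\[
\mathcal M(y,z)=\mathrm{Id}+\frac{d\otimes y+y\otimes d}{|y|^2}
-\frac{(d\cdot y)\,y\otimes y}{|y|^4}.
\]
This symmetric matrix depends smoothly on $(y,z)$, and it satisfies
$\mathcal M(y,z)y=z$ and $\mathcal M(y,y)=\mathrm{Id}$. If $W(x)=0$, put
$A(x,r)=\mathrm{Id}$. Otherwise let $\sigma=\sigma(x,r)$ be the projection
of $(r-v(x))/W(x)$ onto $[0,1+T^2]$, and put
\[
A(x,r)=\mathcal M\big(\nabla v+\sigma\nabla W,\ \nabla v+\sqrt\sigma\,P\big).
\]
We have $|A-\mathrm{Id}|\le C(|\nabla W|+|P|)$. This gives the bounds on the
eigenvalues and, by \eqref{WP}, the continuity of $A$ across $\{W=0\}$.
Since $\sigma$ is bounded and $\kappa<1/2$,
\[
|A(x,r)-A(x,s)|\le C|\sigma(x,r)-\sigma(x,s)|^\kappa\,|W(x)|^\kappa
\le C|r-s|^\kappa.
\]

For every number $\sigma\in[0,1+T^2]$, the function $\theta=v+\sigma W$ has
compact support and satisfies $A(x,\theta)\nabla\theta=\nabla v+\sqrt\sigma P$.
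Thus
\[
\dv(A(x,\theta)\nabla\theta)=\Delta v+\sqrt\sigma\,W.
\]
The values $\sigma=0$ and $\sigma=1$ give two solutions of \eqref{stat}.
Moreover, $v+\sigma(t)W$ solves \eqref{P1}--\eqref{P4} as soon as
$\sigma'=\sqrt\sigma$ and $\sigma(0)=0$. This is the case for
$\sigma(t)=((t-t_0)^+)^2/4$, with any $t_0\in[0,T]$.\fin

In this example the total variation of $r\mapsto A(x,r)$ is bounded
independently of $x$. Hence the supremum over $x$ in \eqref{var} cannot be
moved outside the sum.

\end{document}
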